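\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Zero-cycles on fibrations of product type]{Voisin's conjecture for fibrations of elliptic product type}
\author{Claude}
\date{Autonomous unpublished manuscript}
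\maketitle

\begin{abstract}
We prove Voisin's conjecture on zero-cycles for varieties fibered over a curve in products of non-isotrivial elliptic curves, in Kummer varieties of such products, or in their Shioda-Inose K3 surfaces. The dimension and the geometric genus are arbitrary, no level structure is required, and monodromy may permute the factors. The examples include the general Calabi-Yau threefold of Schoen and $\overline{M}_{1,11}$. We also obtain the generalized Hodge conjecture in coniveau one for exterior powers of the Hodge structures of cusp forms. The main tool is an analogue, in every dimension, of the K3 surface of Inose.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Let $X$ be a smooth projective complex variety of dimension $r+1$. For $n\geq 1$, consider the self-correspondence
\[ \Alt_n:=\sum_{\sigma\in\mathfrak{S}_n}\sgn(\sigma)^{r}\,\sigma \]
of $X^n$. Its image on top forms is $\wedge^nH^{r+1,0}(X)$, which is zero for $n>p_g(X)$. The Bloch-Beilinson conjectures therefore predict:

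\begin{conj}\label{V} (Voisin \cite{V96}, \cite[\S4.3.5.2]{V14}; see also \cite[Conj.~1.1]{Lat}).
Assume $h^{i,0}(X)=0$ for $0<i<\dim X$. If $n>p_g(X)$, then
\[ \Alt_n(z_1\times\cdots\times z_n)=0 \ \ \text{in} \ \ \CH_0(X^n) \]
for all zero-cycles $z_1,\dots,z_n$ of degree $0$ on $X$.
\end{conj}

For a Calabi-Yau threefold, it says $z\times z'=-z'\times z$. For $p_g=0$, it is Bloch's conjecture. The first general result dates from 1976:

\begin{prop} (Bloch-Kas-Lieberman \cite{BKL}).
Conjecture \ref{V} is true for surfaces with $p_g=0$ and Kodaira dimension at most $1$.
\end{prop}

A proof for all surfaces with $p_g=0$ is given in the recent preprint \cite{OAI}, which we do not use. For $p_g=1$, Voisin treated some special K3 surfaces \cite{V96}. In higher dimension, one has:

\begin{prop} (Laterveer-Vial \cite[Thm.~5.3]{LV}).
Conjecture \ref{V} is true for the Calabi-Yau varieties of Cynk-Hulek, which are resolutions of quotients of products of elliptic curves.
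\end{prop}

Further examples are certain Fermat-type hypersurfaces \cite{BLP} and certain intersections of quadrics \cite{Lat}. In these higher-dimensional cases, the zero-cycles of $X$ come from a fixed product of curves. Here we study varieties in which the product of elliptic curves moves.

\subsection{Main theorems}
Let $f:X\to B$ be a fibration of relative dimension $r\geq1$ over a smooth projective curve, $K:=\C(B)$, and $X_\eta$ the generic fiber. For an elliptic curve $E$ over an \'etale $K$-algebra $K'$ of degree $r$, the Weil restriction $\Res_{K'/K}E$ becomes a product $E_1\times\cdots\times E_r$ over $\overline K$. We consider three cases:
\begin{enumerate}
\item[(A)] $X_\eta$ is a torsor under an abelian variety $K$-isogenous to $\Res_{K'/K}E$.
\item[(B)] $X_\eta$ is birational to $(\Res_{K'/K}E)/G$, where $G$ is a Galois-stable subgroup of $\{(s_i)\in\{\pm1\}^r\mid\prod s_i=1\}$.
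\item[(C)] $X_\eta$ is a K3 surface which has, over $\overline K$, a Shioda-Inose structure with abelian surface $E_1\times E_2$, and $j(E_1)+j(E_2)$ and $j(E_1)j(E_2)$ lie in $K$.
\end{enumerate}
In each case, \emph{we assume that no $j(E_i)$ is constant}. For $K'=K^r$, case (A) contains all fiber products of non-isotrivial genus $1$ fibrations. By Clingher-Doran \cite[Thm.~1.1, Cor.~1.3]{CD}, the conditions in (C) hold for families of K3 surfaces polarized by $U\oplus E_8\oplus E_8$.

\begin{thm}\label{M1} (= Theorem \ref{voisin}).
Conjecture \ref{V} is true in cases (A), (B) and (C).
\end{thm}

In particular, it is true for the general member of the $19$-dimensional locally complete family of Calabi-Yau threefolds of Schoen (Corollary \ref{ex}). Conjecture \ref{V} itself remains open; our method does not reach, for example, the general quintic threefold.

The second theorem needs no assumption on $h^{i,0}(X)$. In Section 5 we define fibrations \emph{of product type}, which include (A)-(C), and a subgroup $T(X)\subset\CH_0(X)$. It is spanned by the cycles in the fibers which come from $E_1\otimes\cdots\otimes E_r$.

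\begin{thm}\label{M2} (= Theorem \ref{main} and Corollary \ref{ghc}).
Let $f:X\to B$ be of product type and $n>p_g(X)$.
\begin{enumerate}
\item $\Alt_n(z_1\times\cdots\times z_n)=0$ for all $z_1,\dots,z_n\in T(X)$.
\item Let $H\subset H^{r+1}(X,\Q)$ be the smallest Hodge substructure containing $H^{r+1,0}(X)$. Then $\wedge^nH$ is supported on a divisor of $X^n$.
\end{enumerate}
\end{thm}

We outline the proof. The cycles in (1) live on a family of Kummer varieties over $\Sym^nB$, with $N=nr$ elliptic factors. This family has a multiple fiber along the diagonal. We replace it by another family which carries the same cycles and is uniruled, much as \cite{BKL} replaces an elliptic surface by its Jacobian. The new fibers are provided by:

\begin{prop}\label{M3} (= Proposition \ref{inose}).
Let $E_i:y^2=x^3-3a_ix+2c_i$ $(1\leq i\leq N)$ be elliptic curves with $a_ic_i\neq0$. There is an explicit $N$-dimensional variety $Z$, depending only on
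\[ \textstyle\prod a_i,\qquad \prod c_i,\qquad \prod\bigl(a_i^3(1-z)+c_i^2z\bigr)\in\C[z], \]
and a correspondence from $Z$ to $\prod E_i$ which takes the residue form of $Z$ to a universal non-zero multiple of $\bigwedge dx_i/y_i$.
\end{prop}

For $N=2$, $Z$ is the K3 surface of Inose \cite{Ino}. A count of degrees shows that the family of the $Z$'s over $\Sym^nB$ is uniruled if $n>p_g(X)$. Its rational curves move every cycle to a fiber where one of the $E_i$ degenerates, and there the cycle vanishes.

We construct $Z$ by multiplying $2\times2$ matrix polynomials. This device is familiar from Lax matrices of Yang-Baxter maps \cite{SV}, and it describes Hecke modifications of parabolic bundles on $\PP^1$. Logan-Weinstein \cite{LW} related Hecke modifications to Kummer and Inose surfaces in their work on shtukas.

\subsection{Organization}
Section 2 treats zero-cycles on products of elliptic curves. Sections 3 and 4 give the construction of $Z$. Section 5 introduces fibrations of product type, and Section 6 establishes uniruledness. Theorem \ref{M2} is proved in Section 7 and Theorem \ref{M1} in Section 8.

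\subsection{Conventions and Terminology}
The base field is $\C$ and Chow groups have $\Q$-coefficients. For a reduced equidimensional variety, zero-cycles and holomorphic forms are taken on a smooth projective model. A correspondence $\Gamma:W\vdash W'$ is an element of $\CH_{\dim W}(W\times W')$. We use the following standard facts (cf.\ \cite{V14}).
\begin{enumerate}
\item[(F1)] The points of any dense open subset span $\CH_0(W)$. The set of $w\in W$ with $\Gamma_*[w]=0$ is a countable union of closed subsets.
\item[(F2)] If $\Gamma_*\CH_0(W)=0$, then $\Gamma^*H^*(W',\Q)$ is supported on a divisor of $W$ \cite{BS}. In particular, $\Gamma^*$ kills holomorphic forms.
\item[(F3)] If $\dim W=\dim W'$, then $\Gamma_*$ and $\Gamma^*={}^t\Gamma_*$ are adjoint on holomorphic top forms for the $L^2$ inner products.
\item[(F4)] The geometric generic fiber of a family, together with finitely many cycles, is isomorphic as an abstract scheme to a very general closed fiber with the corresponding cycles.
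\end{enumerate}

\section{Products of elliptic curves}
The aim of this section is to detect zero-cycles by a single top form.

Let $A=E_1\times\cdots\times E_N$ and let $\iota_i$ be the inversion of the $i$-th factor. Put
\[ \e_A:=\prod_i\frac{1-\iota_i}{2},\qquad T(A):=\e_{A*}\CH_0(A). \]
Thus $T(A)$ is spanned by the exterior products of the cycles $[e_i]-[-e_i]$, $e_i\in E_i$. On an elliptic curve, $[e]=[0]+\frac12([e]-[-e])$. Hence, with $A_I:=\prod_{i\in I}E_i\subset A$,
\begin{equation}\label{dec}
\CH_0(A)=\bigoplus_{I\subset\{1,\dots,N\}}T(A_I).
\end{equation}

\begin{lem}\label{detect}
Assume that no $E_i$ has complex multiplication.
\begin{enumerate}
\item Every self-correspondence of $A$ acts on $H^{N,0}(A)$ by a rational number.
\item Let $\dim W=N$ and let $\Xi:W\vdash A$ satisfy $\Xi_*H^{N,0}(W)\neq0$. Then $\e_{A*}\Xi_*:\CH_0(W)\to T(A)$ is surjective.
\end{enumerate}
\end{lem}
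\begin{proof}
Isogenies of the factors induce isomorphisms on $T(A)$ and on cohomology. So we may assume $A=\prod_\nu E_\nu^{m_\nu}$ with pairwise non-isogenous $E_\nu$. Consider the projector
\[ \tau:=\e_A\circ\prod_\nu\frac1{m_\nu!}\sum_{\sigma\in\mathfrak S_{m_\nu}}\sgn(\sigma)\sigma. \]
Since $\Sym^2E$ is a $\PP^1$-bundle over $E$, the cycle $([e]-[-e])\times([e']-[-e'])$ maps to zero in $\CH_0(\Sym^2E)$. Hence transpositions act on $T(A)$ by $-1$, and $\tau_*=\e_{A*}$ on $\CH_0(A)$.

The cohomology of the motive $(A,\tau)$ is $\bigotimes_\nu\Sym^{m_\nu}H^1(E_\nu)$, which contains $H^{N,0}(A)$. The Hodge group of $A$ is $\prod_\nu\mathrm{SL}_2$ \cite{Ima}. So the endomorphisms of this Hodge structure are the rational scalars. This gives (1).

In (2), $\tau\circ\Xi\circ{}^t\Xi\circ\tau$ acts on this cohomology by a scalar, which is non-zero by (F3). Homologically trivial self-correspondences of a product of curves are nilpotent \cite{Kim}. Hence this composite is an automorphism of $(A,\tau)$, and (2) follows.
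\end{proof}

\section{Matrix polynomials}
Here we compute two Jacobians. Each affine space below carries a fixed translation-invariant top form $\vol$. We write $\doteq$ for equality up to a non-zero constant depending only on $N$.

\subsection{Three spaces of matrices}
Let $N\geq1$, $k:=\lfloor N/2\rfloor$ and $k':=N-1-k$. Let $\mathsf P_N$ be the space of polynomials in $z$ of degree $\leq N$, and put
\[ \mathsf L_N:=\Bigl\{M=\begin{pmatrix}P&Q\\R&S\end{pmatrix}\ \Big|\ P,S\in\mathsf P_k,\ Q\in\mathsf P_{k'},\ R\in\mathsf P_{k'+1}\Bigr\}. \]
Equivalently, the $(i,j)$-entry has degree $\leq(N+i-j)/2$. So $\mathsf L_N\mathsf L_{N'}\subset\mathsf L_{N+N'}$, and $\det$ maps $\mathsf L_N$ to $\mathsf P_N$. We use two affine subspaces of dimension $2N+1$:
\begin{align*}
\mathsf M_N&:=\{R(0)=0,\ (P+Q-R-S)(1)=0\},\\
\mathsf S_N&:=\{P(0)=0,\ Q(0)=1\}.
\end{align*}
A matrix lies in $\mathsf M_N$ if and only if ${}^t(1,0)$ is an eigenvector of $M(0)$ and ${}^t(1,1)$ is an eigenvector of $M(1)$. Hence $\mathsf M_N\mathsf M_{N'}\subset\mathsf M_{N+N'}$. For $M\in\mathsf M_N$, the differences of the two eigenvalues of $M(0)$ and of $M(1)$ are
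\[ \delta_0:=(P-S)(0),\qquad \delta_1:=(Q+R)(1). \]
Let $\omega_{\mathsf M_N}$ and $\omega_{\mathsf S_N}$ be the relative $N$-forms $\vol/\det^*\vol$ over $\mathsf P_N$. They are regular and non-vanishing where $\det$ is submersive.

If $M\in\mathsf M_N$ and $Q(0)\neq0$, conjugation by $\left(\begin{smallmatrix}1&0\\P(0)&Q(0)\end{smallmatrix}\right)$ takes $M$ to a matrix $\gamma(M)\in\mathsf S_N$. This preserves the trace, the determinant and the ideal $(P,Q)$.

\begin{lem}\label{gauge}
$\gamma^*\vol\doteq\delta_0\delta_1\vol$. Hence $\gamma^*\omega_{\mathsf S_N}\doteq\delta_0\delta_1\,\omega_{\mathsf M_N}$.
\end{lem}
\begin{proof}
The group of matrices $h=\left(\begin{smallmatrix}1&0\\u&t\end{smallmatrix}\right)$ acts on $\mathsf L_N$ by conjugation. Its Lie algebra gives the vector fields
\[ \xi_1=\begin{pmatrix}0&-Q\\R&0\end{pmatrix},\qquad \xi_2=\begin{pmatrix}-Q&0\\P-S&Q\end{pmatrix}. \]
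The element $h$ has determinant $t$ both on $\mathsf L_N$ and on the Lie algebra. So the contraction $\Omega$ of $\vol$ with $\xi_1\wedge\xi_2$ is invariant. It is also horizontal, and thus $\gamma^*(\Omega|_{\mathsf S_N})=\Omega|_{\mathsf M_N}$.

On an affine subspace with equations $l_1,l_2$, we have $\Omega\doteq\det(\xi_il_j)\vol$. This determinant is $\pm1$ on $\mathsf S_N$ and $\pm\delta_0\delta_1$ on $\mathsf M_N$.
\end{proof}

\begin{lem}\label{sub}
Let $M\in\mathsf L_N$ with $\deg\det M=N$ and $P,Q$ coprime. Then the differential of $\det$ at $M$ in the variables $R,S$ is surjective.
\end{lem}
\begin{proof}
It is the map $(S',R')\mapsto PS'-QR'$ from a space of dimension $N+2$ to one of dimension $N+1$. An element of its kernel is $(Qh,Ph)$ with $h\in\C[z]$. If $N$ is even, then $\deg P=k=k'+1$. If $N$ is odd, then $\deg Q=k'=k$. In both cases $h$ is constant.
\end{proof}

Call $M\in\mathsf M_N$ \emph{good} if $\deg\det M=N$, $P$ and $Q$ are coprime, and $Q(0)\delta_0\delta_1\neq0$. By the two lemmas, $\gamma$ is \'etale and $\det:\mathsf M_N\to\mathsf P_N$ is submersive at every good matrix.

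\subsection{Products}
The elements of $\mathsf M_1$ are
\[ M=\begin{pmatrix}u&w\\(u+w-v)z&v\end{pmatrix},\qquad \det M=uv-w(u+w-v)z. \]
For $z_0\in\C\setminus\{0,1\}$, the ternary quadratic form $\det M(z_0)$ is non-degenerate. Its zero locus $\mathcal C(z_0)\subset\mathsf M_1$ is thus the cone over a smooth conic. Let $\mu:\mathsf M_1^N\to\mathsf M_N$ be the product map.

\begin{lem}\label{good}
Let $z_1,\dots,z_N\in\C\setminus\{0,1\}$, not necessarily distinct. For general $M_i\in\mathcal C(z_i)$, the product $M=M_1\cdots M_N$ is good.
\end{lem}
\begin{proof}
Clearly $\deg\det M=N$, and a common zero of $P,Q$ is one of the $z_l$. A non-zero linear map on $\mathsf M_1$ does not vanish on $\mathcal C(z_i)$. For a row vector $\mathbf v\neq0$, the map $M_i\mapsto\mathbf vM_i(z_l)$ is non-zero, because $\mathsf M_1$ contains the identity. By induction on $i$, the first row of $(M_1\cdots M_i)(z_l)$ is non-zero. So $P,Q$ are coprime.

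Next, fix general $M_1,\dots,M_{N-1}$. Their product is invertible at $z=0,1$. Hence $Q(0)$, $\delta_0$ and $\delta_1$ are non-zero linear forms in $M_N$.
\end{proof}

The next identity has no factor vanishing along $z_i=z_j$. This is what removes the multiple fiber.

\begin{prop}\label{mult}
As relative forms over $\mathsf P_1^N$, we have $\mu^*\omega_{\mathsf M_N}\doteq\omega_{\mathsf M_1}\wedge\cdots\wedge\omega_{\mathsf M_1}$.
\end{prop}
\begin{proof}
Let $\varphi$ be the ratio of the two sides. Every $\omega_{\mathsf M_N}$ is homogeneous of degree $(2N+1)-2(N+1)=-1$. So $\varphi$ is a rational function on $\mathsf M_1^N$ of degree $0$ in each factor. We show that it is non-zero and has no polar divisor.

(a) Let $M_1,\dots,M_N$ be general and let $z_i$ be the root of $\det M_i$. Then $\ker M(z_N)=\ker M_N(z_N)$. This line determines $M_N$ up to a scalar, as a smooth conic contains no line. Inductively, $M$ and the order of the roots determine all $M_i$ up to scalars. So the image of $\mu$ has dimension $3N-(N-1)$, and $\mu$ is dominant.

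(b) The torus $\ker(\mathbb G_m^N\to\mathbb G_m)$ acts by scalars on $\mathsf M_1^N$ and on $\mathsf P_1^N$, freely where all factors are non-zero. Let $\nu$ and $\nu'$ be the contractions of their volume forms with a basis of its Lie algebra. On these open sets, $\mu^*\vol=J\nu$, and the pull-back of $\vol$ under the multiplication $\mathsf P_1^N\to\mathsf P_N$ is $J'\nu'$, with regular functions $J,J'$. Dividing gives
\[ \varphi\doteq J/(J'\circ\det). \]
By (a), $\varphi\neq0$. Modulo the torus, multiplication of linear forms is \'etale where they are pairwise independent. So $\varphi$ is regular where the $\det M_i$ are pairwise independent.

(c) The locus $\det M_i=0$ has codimension $2$. Outside these loci, the map $(z_1,\dots,z_N)$ to $(\PP^1)^N$ is equidimensional. So any prime divisor not covered by (b) dominates a diagonal $z_i=z_j$. At its general point, all $z_l$ lie in $\C\setminus\{0,1\}$ and $(M_l)$ is general in $\prod\mathcal C(z_l)$. By Lemma \ref{good}, $M$ and all $M_l$ are good there. Hence $\varphi$ is regular there too.
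\end{proof}

\section{Inose varieties}
This section contains the proof of Proposition \ref{M3}.

\begin{definition}
Let $\alpha,\beta\in\C$ and let $\Phi\in\C[z]$ have degree $N$. The \emph{Inose variety} $Z(\alpha,\beta,\Phi)$ is the set of $(M,x,y)\in\mathsf S_N\times\mathbb A^2$ such that
\begin{equation}\label{Z}
\det M=\Phi,\qquad \tr M(0)=x^3-3\alpha x,\qquad \tr M(1)=y^2-2\beta,
\end{equation}
$P$ and $Q$ are coprime, and $(x^2-\alpha)y\neq0$.
\end{definition}

By Lemma \ref{sub}, the $N+3$ equations \eqref{Z} have independent differentials along $Z$, \emph{even when $Q$ is kept fixed}. So $Z$ is smooth of dimension $N$, and it carries the residue form
\[ \omega_Z:=\frac{\omega_{\mathsf S_N}}{(x^2-\alpha)y}. \]

\begin{rem}
For $N=2$, write $P=tz$ and let $\Delta$ be the leading coefficient of $\Phi$. Then \eqref{Z} reduces to Inose's equation $y^2=x^3-3\alpha x+2\beta+t+\Delta/t$.
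\end{rem}

Let $(a_i,c_i)$, $1\leq i\leq N$, satisfy $a_ic_i(a_i^3-c_i^2)\neq0$. Put
\[ E_i:y_i^2=x_i^3-3a_ix_i+2c_i,\qquad A:=\textstyle\prod E_i,\qquad \omega_A:=\bigwedge dx_i/y_i, \]
\begin{equation}\label{abc}
\alpha:=\textstyle\prod a_i,\qquad\beta:=\prod c_i,\qquad\Phi:=\prod\bigl(a_i^3(1-z)+c_i^2z\bigr).
\end{equation}
The roots of $\Phi$ are $z_i=j(E_i)/1728\neq0,1$. Let $Y:=\prod\Gamma_i$, where $\Gamma_i$ is the curve
\[ p_ip_i'=a_i,\qquad q_iq_i'=c_i,\qquad p_i^3+p_i'^3=q_i^2+q_i'^2. \]

\begin{prop}\label{inose}
There are rational maps
\[ Z(\alpha,\beta,\Phi)\overset{\pi}{\dashleftarrow}Y\overset{\rho}{\dashrightarrow}A, \]
given by universal formulas and generically finite on each component of $Y$, such that $\pi^*\omega_Z$ is holomorphic and $\rho_*\pi^*\omega_Z\doteq\omega_A$.
\end{prop}
\begin{proof}
\textbf{Step 1. The curves $\Gamma_i$.}
The map $\rho_i:\Gamma_i\to E_i$ given by $x_i=p_i+p_i'$, $y_i=q_i+q_i'$ is the quotient by the involutions $p_i\leftrightarrow p_i'$ and $q_i\leftrightarrow q_i'$. Both change the sign of
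\[ \theta_i:=\frac{dp_i}{p_i(q_i^2-q_i'^2)},\qquad\text{and}\qquad \rho_i^*\frac{dx_i}{y_i}=(p_i-p_i')(q_i-q_i')\theta_i. \]
Hence
\begin{equation}\label{trace}
\rho_{i*}(p_iq_i\theta_i)=\rho_{i*}(p_i'q_i'\theta_i)=\frac{dx_i}{y_i},\qquad
\rho_{i*}(p_i'q_i\theta_i)=\rho_{i*}(p_iq_i'\theta_i)=-\frac{dx_i}{y_i}.
\end{equation}
Let $\zeta$ be a primitive sixth root of unity. The curve $\Gamma_i$ has the automorphism
\[ \kappa_i:(p_i,p_i',q_i,q_i')\mapsto(\zeta p_i,\ \zeta^{-1}p_i',\ \sqrt{-1}\,q_i,\ -\sqrt{-1}\,q_i'), \]
and $\kappa_i^*\theta_i=-\theta_i$. The four forms in \eqref{trace} are eigenvectors of $\kappa_i^*$ with distinct eigenvalues. They are, up to sign, the eigencomponents of $\rho_i^*(dx_i/y_i)$, so they are holomorphic.

\textbf{Step 2. The map $\pi$.}
Put
\[ M_i:=\begin{pmatrix}p_i^3&q_i^2-p_i^3\\(q_i^2-p_i'^3)z&p_i'^3\end{pmatrix}\in\mathsf M_1. \]
Its eigenvalues are $p_i^3,p_i'^3$ at $z=0$ and $q_i^2,q_i'^2$ at $z=1$. So $\det M_i=a_i^3(1-z)+c_i^2z$. In the coordinates $u,v$ and $s=u+w$ of $\mathsf M_1$, the map $\det$ is $(uv,\ s(u+v-s))$. Thus
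\[ \omega_{\mathsf M_1}\doteq\frac{du}{u(2s-u-v)}, \]
and this pulls back to $3\theta_i$ on $\Gamma_i$.

The map from $\Gamma_i$ to the conic $\PP(\mathcal C(z_i))$ has finite fibers. By Lemma \ref{good}, $M=M_1\cdots M_N$ is good on a dense open subset of $Y$. Put $p:=\prod p_i$, and define $p',q,q'$ likewise. Then $pp'=\alpha$ and $qq'=\beta$. The eigenvalues of $M(0)$ are $p^3,p'^3$, and those of $M(1)$ are $q^2,q'^2$. Therefore
\[ \pi:=(\gamma(M),\ p+p',\ q+q') \]
satisfies \eqref{Z}. Since $\delta_0=(p-p')(x^2-\alpha)$ and $\delta_1=(q-q')y$, it takes values in $Z$. By Lemma \ref{gauge} and Proposition \ref{mult},
\[ \pi^*\omega_Z\doteq(p-p')(q-q')\,\theta_1\wedge\cdots\wedge\theta_N. \]
This form is holomorphic by Step 1. It is non-zero on every component of $Y$, so $\pi$ is generically finite.

\textbf{Step 3. The map $\rho$.}
If $N$ is odd, let $\rho:=\prod\rho_i$. By \eqref{trace}, it pushes $(p-p')(q-q')\bigwedge\theta_i$ to $4\omega_A$. If $N$ is even, let $\rho:=(\prod\rho_i)\circ\kappa_1^{-1}$. It pushes the same form to $-2\sqrt{-1}(\zeta-\zeta^{-1})\omega_A$.
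\end{proof}

\section{Fibrations of product type}
From now on, $f:X\to B$ is a fibration of relative dimension $r\geq1$ from a smooth projective variety to a curve of genus $g$. Let $K:=\C(B)$ and $F:=X_\eta\otimes\overline K$.

\subsection{Definition and examples}
\begin{definition}\label{pt}
We say that $f$ is \emph{of product type} if $p_g(F)=1$ and we are given a product $A=E_1\times\cdots\times E_r$ of elliptic curves over $\overline K$, correspondences $\Psi:A\vdash F$ and $\Psi':F\vdash A$ over $\overline K$, and a correspondence $\e:X_\eta\vdash X_\eta$ over $K$, such that:
\begin{enumerate}
\item no $j(E_i)$ lies in $\C$, and $\prod_i(t-j(E_i))\in K[t]$;
\item $\e_*$ is a projector of $\CH_0(F)$, and $\Psi_*,\Psi'_*$ restrict to mutually inverse isomorphisms between $T(A)$ and $T(F):=\e_*\CH_0(F)$.
\end{enumerate}
\end{definition}

We write $\e$ also for its closure in $X\times X$, and put $T(X):=\e_*\CH_0(X)$. By (F2) and (F3), $\Psi$ and $\Psi'$ are non-zero on top forms, and $\e$ is the identity on top forms.

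\begin{prop}\label{examples}
In cases (A), (B) and (C), $f$ is of product type.
\end{prop}
\begin{proof}
In (A) and (B), let $A=\Res_{K'/K}E$. The projector $\e_A$ is defined over $K$. We give $\Psi,\Psi'$ over $K$ and put $\e:=\Psi\circ\e_A\circ\Psi'$.

(A) Over any field, a torsor under an abelian variety has the same rational Chow motive as that abelian variety \cite[Thm.~6.1]{Kaw}. The same is true of isogenous abelian varieties. So there are mutually inverse $\Psi,\Psi'$.

(B) Let $\Psi$ be the quotient map and $\Psi':={}^t\Psi/|G|$. They identify $\CH_0(F)$ with $\CH_0(A_{\overline K})^G$, which contains $T(A)$.

(C) The Kummer surface of $A=E_1\times E_2$ is birational to the quotient of $F$ by a symplectic involution. Such an involution acts trivially on $\CH_0(F)$ \cite{V12}. By \eqref{dec}, the two double covers identify $T(A)$ with the degree $0$ part of $\CH_0(F)$. Take $\e:=\Delta-X_\eta\times o$, where $o\in\CH_0(X_\eta)$ has degree $1$.
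\end{proof}

\subsection{Weierstrass data}
Let $f$ be of product type and fix a non-zero $\omega\in H^0(X_\eta,\Omega^r)$. Choose equations $E_i:y^2=x^3-3a_ix+2c_i$ over $\overline K$. After rescaling one of them, we have
\begin{equation}\label{norm}
\Psi_*\omega_A=\omega.
\end{equation}
Define $\alpha,\beta,\Phi$ by \eqref{abc}, with $N=r$.

\begin{lem}\label{descent}
We have $\alpha,\beta\in K$ and $\Phi\in K[z]$.
\end{lem}
\begin{proof}
Identify $\overline K$ with $\C$ as an abstract field. For $\Gamma:A\vdash F$, write $\Gamma_*\omega_A=\lambda_\Gamma\omega$. By (F3), there is $m>0$ such that ${}^t\Gamma'\circ\Gamma$ acts on $\omega_A$ by $m\overline{\lambda_{\Gamma'}}\lambda_\Gamma$. This number is rational by Lemma \ref{detect}. Taking $\Gamma'=\Psi$, we see that $m$ and all $\lambda_\Gamma$ are rational.

Let $\sigma\in\mathrm{Gal}(\overline K/K)$. By Definition \ref{pt} (1), the pairs $(a_i^\sigma,c_i^\sigma)$ are a permutation of pairs $(u_i^4a_i,u_i^6c_i)$ with $u_i\in\overline K^\times$. Let $u:A\to A^\sigma$ be the resulting isomorphism and $\Gamma:=\Psi^\sigma\circ u$. Then $\lambda_\Gamma=\pm\prod u_i$. On the other hand, $u$ identifies ${}^t\Gamma\circ\Gamma$ with $({}^t\Psi\circ\Psi)^\sigma$, which acts by $\sigma(m)=m$. Hence $\prod u_i=\pm1$, and $\sigma$ fixes $\alpha,\beta,\Phi$.
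\end{proof}

For $b\in B$, let $v_b(\Phi)$ be the least valuation of a coefficient of $\Phi$. Put
\[ L:=-\sum_b\lfloor v_b(\Phi)/12\rfloor\, b,\qquad d:=\deg L. \]
The coefficients of $\Phi$ lie in $H^0(B,12L)$. Since $\Phi(0)=\alpha^3$ and $\Phi(1)=\beta^2$, we get $\alpha\in H^0(B,4L)$ and $\beta\in H^0(B,6L)$. The roots of $\Phi$ are not constant, so $d>0$.

\begin{prop}\label{pg}
$p_g(X)\geq d+g-1$.
\end{prop}
\begin{proof}
We have $h^0(K_B+L)=d+g-1$. Let $\phi$ be a rational $1$-form on $B$ with $\mathrm{div}(\phi)+L\geq0$. It suffices to show that $\phi\wedge\omega$ is square-integrable on $X$.

For a curve $y^2=x^3-3ax+2c$, put $h:=\max(|a|^3,|c|^2)$. By rescaling to $h=1$ and the logarithmic growth of periods at a node,
\[ \int|dx/y|^2=O\Bigl(h^{-1/6}\bigl(1+\bigl|\log(|a^3-c^2|/h)\bigr|\bigr)\Bigr). \]
Let $t$ be a local parameter at $b\in B$. By Gauss's lemma, the product of the numbers $h$ for $E_1,\dots,E_r$ has order $|t|^{v_b(\Phi)}$. On general fibers $\|\omega\|^2=m\|\omega_A\|^2$, with the constant $m$ of the previous proof. Hence
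\[ \int_{X_t}|\omega|^2=O\bigl(|t|^{-v_b(\Phi)/6}\,\bigl|\log|t|\bigr|^r\bigr). \]
As $v_b(\phi)-v_b(\Phi)/12>-1$, the integral of $|\phi\wedge\omega|^2$ converges near $X_b$.
\end{proof}

\subsection{A degenerate fiber}
Fix a finite cover $C\to B$ such that $a_i,c_i,\Psi,\Psi'$ are defined over $\C(C)$. Fix a pole $s\in B$ of some coefficient of $\prod(t-j(E_i))$.

\begin{lem}\label{cusp}
For every $x\in X_s$, we have $\e_*[x]=0$ in $\CH_0(X)$.
\end{lem}
\begin{proof}
Enlarging $C$, we may choose a $B$-morphism $\xi:C\to X$ and $t_0\in C$ with $\xi(t_0)=x$. On the generic fiber,
\[ \e_*[\xi]=\Psi_*\e_{A*}\Psi'_*\e_*[\xi]. \]
After a further enlargement, this is a linear combination of classes $\Psi_*\prod_i([e_i]-[-e_i])$ with $e_i\in E_i(\C(C))$.

Some $j(E_i)$, say $j(E_1)$, has a pole at $t_0$. Let $\mathcal E\to C$ be the elliptic surface of $E_1$. Fixing $e_2,\dots,e_r$ and taking closures turns $\Psi$ into a correspondence $\mathcal E\vdash X$. So there are finitely many $\Psi_\nu:\mathcal E\vdash X$ and sections $e_\nu$ of $\mathcal E$ such that
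\[ \e_*[\xi(t)]=\sum_\nu\Psi_{\nu*}\bigl([e_\nu(t)]-[-e_\nu(t)]\bigr) \]
for general $t\in C$. By (F1), this holds for $t=t_0$. The fiber $\mathcal E_{t_0}$ is a connected union of rational curves, so the right-hand side is then zero.
\end{proof}

\section{Uniruledness}
We now show that the Inose varieties over $\Sym^nB$ form a uniruled family.

\subsection{Weighted complete intersections}
The following criterion makes no assumption on singularities.

\begin{lem}\label{fano}
Let $F_1,\dots,F_c$ be homogeneous polynomials in variables of positive weights $w_i$, with $e:=\sum w_i-\sum\deg F_j>0$. Let $W$ be an irreducible component of their zero locus, along which the $dF_j$ are generically independent. If $\dim W\geq2$, then $(W\setminus0)/\mathbb G_m$ is uniruled.
\end{lem}
\begin{proof}
Let $\theta:=\vol/(dF_1\wedge\cdots\wedge dF_c)$. It is a rational top form of degree $e$ on the normalization $\widetilde W$.

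We claim that $\theta$ has no zeros in codimension one. Adding elements of $I_W^2$ to the $F_j$ does not change $\theta$. So for this claim we may assume, by prime avoidance, that they form a regular sequence. Then $\theta$ generates the dualizing sheaf of the complete intersection $W'\supset W$. By the trace map of the finite morphism $\widetilde W\to W'$, every regular top form on the affine variety $\widetilde W$ is a regular multiple of $\theta$. The claim follows.

Let $\overline W:=(\widetilde W\setminus0)/\mathbb G_m$, a normal projective variety. Let $\theta'$ be the contraction of $\theta$ with the Euler vector field. Choose $l>0$ and a non-zero homogeneous function $h$ of degree $le$. Then $\theta'^{\otimes l}/h$ is the pull-back of a rational pluricanonical form on $\overline W$. It has no zeros in codimension one and has poles along $h=0$. Since $\widetilde W\setminus0\to\overline W$ is surjective and equidimensional, the form on $\overline W$ also has poles and no zeros.

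Thus $K_{\overline W}$ is negative on a general complete intersection curve, which lies in the smooth locus. By the criterion of Miyaoka-Mori \cite{MM}, $\overline W$ is uniruled.
\end{proof}

\subsection{The family over the symmetric power}
Let $\Sigma\subset B$ be a sufficiently large finite set. It contains $s$, the support of $L$, the branch points of $C$, and the images of the zeros and poles of all $a_i$, $c_i$ and $a_i^3-c_i^2$. Outside $\Sigma$, we require that $f$ is smooth and that $\Psi,\Psi',\e$ are spread out.

Let $U\subset\Sym^nB$ be the set of reduced divisors disjoint from $\Sigma$. For $D=b_1+\dots+b_n\in U$, put
\[ \alpha_D:=\prod_l\alpha(b_l),\qquad\beta_D:=\prod_l\beta(b_l),\qquad\Phi_D:=\prod_l\Phi|_{b_l}. \]
These are well defined by Lemma \ref{descent}, and $\deg\Phi_D=N:=nr$. The varieties $Z_D:=Z(\alpha_D,\beta_D,\Phi_D)$ are the fibers of a smooth morphism $\mathcal Z\to U$.

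\begin{prop}\label{uni}
If $n\geq d+g$, then every component of $\mathcal Z$ is uniruled.
\end{prop}
\begin{proof}
Fix a point $(D,M,x,y)\in\mathcal Z$. Let $V:=H^0(B,\mathcal O(D))$. Then $\dim V\geq n-g+1>d$. We let the divisor vary in $\PP(V)$ and keep the entry $Q$ of $M$ fixed.

For $b\in\Sigma$, the divisor $b+\Sym^{n-1}B$ cuts out a hyperplane $\{\ell_b=0\}$ of $\PP(V)$. Write $L=\sum m_bb$ and put $\nu:=\prod\ell_b^{m_b}$, a homogeneous rational function of degree $d$ on $V$. Then $\nu^4\alpha_D$, $\nu^6\beta_D$ and the coefficients of $\nu^{12}\Phi_D$ are polynomials on $V$ of degrees $4d$, $6d$ and $12d$.

Multiply $P,S$ by $\nu^6$, $R$ by $\nu^{12}$, $x$ by $\nu^2$ and $y$ by $\nu^3$. Then \eqref{Z} becomes a weighted homogeneous system in the following variables (recall $P(0)=0$):
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $V$ & $P$ & $S$ & $R$ & $x$ & $y$\\ \hline
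number & $\dim V$ & $k$ & $k+1$ & $k'+2$ & $1$ & $1$\\ \hline
weight & $1$ & $6d$ & $6d$ & $12d$ & $2d$ & $3d$\\ \hline
\end{tabular}
\end{center}
Since $k+k'=N-1$, the sum of the weights is $\dim V+(12N+23)d$. There are $N+1$ equations of degree $12d$ and two of degree $6d$, with total degree $(12N+24)d$. The difference is
\[ \dim V-d>0. \]
The differentials are independent at our point by Lemma \ref{sub}. So Lemma \ref{fano} gives a positive-dimensional uniruled subvariety of $\mathcal Z$ through it. Thus a rational curve passes through every point of $\mathcal Z$. As $\C$ is uncountable, the assertion follows.
\end{proof}

\section{Zero-cycles on self-products}
We are ready for the vanishing theorem.

\begin{thm}\label{main}
Let $f:X\to B$ be of product type and $n>p_g(X)$. Then
\[ \Alt_n(z_1\times\cdots\times z_n)=0\ \ \text{in}\ \ \CH_0(X^n)\qquad\text{for all } z_1,\dots,z_n\in T(X). \]
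\end{thm}
\begin{proof}
By Proposition \ref{pg}, $n\geq d+g$.

\textbf{Step 1. Construct a correspondence.}
Let $\widetilde U\subset C^n$ be the preimage of $U$. It is finite \'etale over $U$. Let $t=(t_1,\dots,t_n)\in\widetilde U$ lie over $(b_1,\dots,b_n)\in B^n$ and over $D\in U$. Put
\[ A_t:=\textstyle\prod_lA_{t_l},\qquad X_t:=\prod_lX_{b_l},\qquad \Psi_t:=\prod_l\Psi_{t_l}:A_t\vdash X_t, \]
and define $\Psi'_t$ likewise. The $N$ pairs $(a_i(t_l),c_i(t_l))$ have invariants $\alpha_D,\beta_D,\Phi_D$. So Proposition \ref{inose} gives maps $\pi_t:Y_t\dashrightarrow Z_D$ and $\rho_t:Y_t\dashrightarrow A_t$.

The $Y_t$ form a flat family over $\widetilde U$, and each of its components dominates a component of $\mathcal Z$. We discard the other components of $\mathcal Z$. Then, for general $D$, the form $\omega_{Z_D}$ is holomorphic and non-zero on every component of $Z_D$. Define
\[ \Theta_t:=\Psi_t\circ\rho_t\circ{}^t\pi_t:Z_D\vdash X_t. \]
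By Proposition \ref{inose} and \eqref{norm}, there is $\lambda\in\C^\times$, \emph{independent of $t$}, such that
\begin{equation}\label{lambda}
\Theta_{t*}\omega_{Z_D}=\lambda\,\omega|_{X_{b_1}}\wedge\cdots\wedge\omega|_{X_{b_n}}.
\end{equation}

Let $\overline{\mathcal Z}\to\Sym^nB$ be a smooth projective model of $\mathcal Z\to U$. Push the family $(\Theta_t)$ forward from $\widetilde U$ and take its closure. We obtain $\Theta:\overline{\mathcal Z}\vdash X^n$, supported on the fiber product over $\Sym^nB$. For general $D$ and general $w\in Z_D$,
\[ \Theta_*[w]=\sum_{t\mapsto D}\Theta_{t*}[w]. \]

\textbf{Step 2. Move to the degenerate fiber.}
By Proposition \ref{uni}, $\overline{\mathcal Z}$ is covered by rational curves. No component of a general fiber $Z_D$ is uniruled, since each carries a non-zero holomorphic top form. So a rational curve through a general point has non-constant image in $\Sym^nB$. This image meets the ample divisor $s+\Sym^{n-1}B$.

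Hence $\CH_0(\overline{\mathcal Z})$ is spanned by points over that divisor. The image of such a point under $\Theta_*$ is a combination of points of $X^n$ with one coordinate in $X_s$. By Lemma \ref{cusp},
\begin{equation}\label{zero}
(\e^{\times n})_*\Theta_*=0\ \ \text{on}\ \ \CH_0(\overline{\mathcal Z}).
\end{equation}

\textbf{Step 3. Compare the signs.}
Fix a very general $t\in\widetilde U$, lying over $(b_1,\dots,b_n)$ and $D$. For each $t'\mapsto D$, let $\sigma_{t'}\in\mathfrak S_n$ be the permutation which maps $X_{t'}$ to $X_t$. Put
\[ \Xi:=\e^{\times n}\circ\sum_{t'\mapsto D}\sgn(\sigma_{t'})^r\,\sigma_{t'}\circ\Theta_{t'}:Z_D\vdash X_t. \]
Permuting $r$-forms by $\sigma$ produces the sign $\sgn(\sigma)^r$. So by \eqref{lambda}, all terms of $\Xi$ send $\omega_{Z_D}$ to the same non-zero form. Thus $\Xi_*\omega_{Z_D}\neq0$.

Let $T_t\subset\CH_0(X_t)$ be the span of the exterior products of elements of the groups $\e_*\CH_0(X_{b_l})$. It contains the image of $\Xi_*$. By (F4), $\Psi'_{t*}$ maps $T_t$ isomorphically onto $T(A_t)$. No factor of $A_t$ has complex multiplication, since $t$ is very general. Applying Lemma \ref{detect} (2) to $\Psi'_t\circ\Xi$, we get
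\[ \Xi_*\CH_0(Z_D)=T_t. \]

Now $\Alt_n\circ\sgn(\sigma)^r\sigma=\Alt_n$, and permutations commute with $\e^{\times n}$. So for general $w\in Z_D$, \eqref{zero} gives
\[ \Alt_n\Xi_*[w]=\Alt_n(\e^{\times n})_*\Theta_*[w]=0\ \ \text{in}\ \ \CH_0(X^n). \]
Hence $\Alt_n$ kills the image of $T_t$. In other words, $\Alt_n\circ\e^{\times n}$ kills a very general point of $X^n$. By (F1), it kills $\CH_0(X^n)$.
\end{proof}

\begin{cor}\label{ghc}
Let $H\subset H^{r+1}(X,\Q)$ be the smallest Hodge substructure containing $H^{r+1,0}(X)$. If $n>p_g(X)$, then $\wedge^nH\subset H^{n(r+1)}(X^n,\Q)$ is supported on a divisor.
\end{cor}
\begin{proof}
The map $\e^*$ is the identity on $H^{r+1,0}(X)$, and hence on $H$. A permutation $\sigma$ of $X^n$ acts on $H^{\otimes n}$ as $\sgn(\sigma)^{r+1}$ times the permutation of tensors. So $(\Alt_n\circ\e^{\times n})^*$ maps $H^{\otimes n}$ onto $\wedge^nH$. Apply (F2).
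\end{proof}

\begin{rem}
Let $X$ be the $r$-th Kuga-Sato variety of a torsion-free subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$. Then $H$ is the Hodge structure of cusp forms of weight $r+2$, and $p_g(X)$ is the dimension of the space of these forms. The subgroup need not be a congruence subgroup.
\end{rem}

\section{Voisin's conjecture}
It remains to identify $T(X)$ under the hypothesis of Conjecture \ref{V}.

\begin{thm}\label{voisin}
Let $f:X\to B$ be as in (A), (B) or (C), with $h^{i,0}(X)=0$ for $0<i\leq r$. Then Conjecture \ref{V} holds for $X$, even with integral coefficients.
\end{thm}
\begin{proof}
Since $h^{1,0}(X)=0$, we have $B=\PP^1$, and the integral Chow group of zero-cycles of $X^n$ is torsion-free \cite{Roi}. By Theorem \ref{main}, it suffices to show that $T(X)$ contains all cycles of degree $0$.

In case (C), the closure of $o$ is a correspondence $B\vdash X$, and $\e_*=1-o_*f_*$. So $T(X)=\ker f_*$, as required.

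In cases (A) and (B), let $X_0\to B$ be a smooth projective model of $A=\Res_{K'/K}E$. In case (A), the closures of $\Psi,\Psi'$ identify $\CH_0(X)$ with $\CH_0(X_0)$, and $T(X)$ with $T(X_0)$. By (F2), they also identify holomorphic forms. So (A) reduces to (B) with $G=1$.

In case (B), $\CH_0(X)=\CH_0(X_0)^G$. For $I\subset\{1,\dots,r\}$, let $K_I$ be the fixed field of the stabilizer of $I$. Then $A_I$ is a Weil restriction over $K_I$. Let $X_I$ be a smooth projective model of it. For $I\neq\emptyset$, this is a fibration of type (A) over the curve with function field $K_I$. By \eqref{dec} and (F1), $\CH_0(X)$ is spanned by a point of the zero section and by the images of the $T(X_I)$, where $I\neq\emptyset$ and the character $\prod_{i\in I}s_i$ is trivial on $G$.

Let $I$ be such a subset with $|I|<r$. Suppose that $X_I$ has a non-zero holomorphic top form. Pull it back by the projection $A_{K_I}\to A_I$ and take the trace to $X_0$. The result is a holomorphic form of degree $|I|+1\leq r$. It is non-zero, because the conjugates of $I$ contribute different products of the $dx_i/y_i$. It is $G$-invariant, because $G$ is Galois-stable. So it descends to $X$, contrary to the hypothesis.

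Hence $p_g(X_I)=0$, and Theorem \ref{main} with $n=1$ gives $T(X_I)=0$. Thus $\CH_0(X)$ is spanned by one point and $T(X)$.
\end{proof}

\begin{cor}\label{ex}
For each of the following $X$, any two zero-cycles $z,z'$ of degree $0$ satisfy $z\times z'=-z'\times z$.
\begin{enumerate}
\item A threefold of Schoen \cite{Sch}: the fiber product over $\PP^1$ of two non-isotrivial relatively minimal rational elliptic surfaces with section, whose singular fibers lie over disjoint sets.
\item A Calabi-Yau threefold fibered by a family of $U\oplus E_8\oplus E_8$-polarized K3 surfaces whose two $j$-invariants are non-constant. This includes the non-isotrivially fibered threefolds classified in \cite{DHNT}.
\item A smooth projective model of $\overline M_{1,11}$.
\end{enumerate}
\end{cor}
\begin{proof}
The first two are Calabi-Yau threefolds of types (A) and (C). The third is of type (B): its generic fiber over the $j$-line is birational to $E^{10}/\{\pm1\}$. By the Eichler-Shimura isomorphism, its holomorphic $i$-forms $(i>0)$ come from cusp forms of weight $i+1$ for $\mathrm{SL}_2(\mathbb Z)$. So $h^{i,0}=0$ for $0<i<11$ and $p_g=1$. In all three cases $r$ is even, and we apply Theorem \ref{voisin} with $n=2$.
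\end{proof}

\begin{thebibliography}{DHNT17}

\bibitem[BLP17]{BLP} G.~Bini, R.~Laterveer, and G.~Pacienza, \textit{Voisin's conjecture for zero-cycles on Calabi-Yau varieties and their mirrors}, arXiv:1706.00472.

\bibitem[BKL76]{BKL} S.~Bloch, A.~Kas, and D.~Lieberman, \textit{Zero cycles on surfaces with $p_g=0$}, Compositio Math. \textbf{33} (1976), 135-145.

\bibitem[BS83]{BS} S.~Bloch and V.~Srinivas, \textit{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235-1253.

\bibitem[CD07]{CD} A.~Clingher and C.~F.~Doran, \textit{Modular invariants for lattice polarized K3 surfaces}, Michigan Math. J. \textbf{55} (2007), 355-393.

\bibitem[DHNT17]{DHNT} C.~F.~Doran, A.~Harder, A.~Y.~Novoseltsev, and A.~Thompson, \textit{Calabi-Yau threefolds fibred by high rank lattice polarized K3 surfaces}, arXiv:1701.03279.

\bibitem[Ima76]{Ima} H.~Imai, \textit{On the Hodge groups of some abelian varieties}, K\=odai Math. Sem. Rep. \textbf{27} (1976), 367-372.

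\bibitem[Ino78]{Ino} H.~Inose, \textit{Defining equations of singular K3 surfaces and a notion of isogeny}, in \textit{Proc. Internat. Symposium on Algebraic Geometry (Kyoto, 1977)}, Kinokuniya (1978), 495-502.

\bibitem[Kaw22]{Kaw} D.~Kawabe, \textit{Chow motives of genus one fibrations}, arXiv:2201.06162, version of March 2024.

\bibitem[Kim05]{Kim} S.~Kimura, \textit{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173-201.

\bibitem[Lat20]{Lat} R.~Laterveer, \textit{Zero-cycles on self-products of varieties: some elementary examples verifying Voisin's conjecture}, arXiv:2009.11062.

\bibitem[LV17]{LV} R.~Laterveer and C.~Vial, \textit{On the Chow ring of Cynk-Hulek Calabi-Yau varieties and Schreieder varieties}, arXiv:1712.03070.

\bibitem[LW22]{LW} A.~Logan and J.~Weinstein, \textit{Higher modularity of elliptic curves over function fields}, with an appendix by M.~Kuwata, arXiv:2211.11149.

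\bibitem[MM86]{MM} Y.~Miyaoka and S.~Mori, \textit{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65-69.

\bibitem[OAI26]{OAI} OpenAI, \textit{Bloch's conjecture for surfaces with $p_g=0$}, preprint (2026), github.com/openai/math.

\bibitem[Roi80]{Roi} A.~A.~Roitman, \textit{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. \textbf{111} (1980), 553-569.

\bibitem[Sch88]{Sch} C.~Schoen, \textit{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177-199.

\bibitem[SV03]{SV} Yu.~B.~Suris and A.~P.~Veselov, \textit{Lax matrices for Yang-Baxter maps}, J. Nonlinear Math. Phys. \textbf{10} (2003), suppl.~2, 223-230.

\bibitem[Voi96]{V96} C.~Voisin, \textit{Remarks on zero-cycles of self-products of varieties}, in \textit{Moduli of vector bundles (Sanda and Kyoto, 1994)}, Dekker (1996), 265-285.

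\bibitem[Voi12]{V12} C.~Voisin, \textit{Symplectic involutions of K3 surfaces act trivially on $\mathrm{CH}_0$}, Doc. Math. \textbf{17} (2012), 851-860.

\bibitem[Voi14]{V14} C.~Voisin, \textit{Chow rings, decomposition of the diagonal, and the topology of families}, Annals of Mathematics Studies, vol.~187, Princeton University Press (2014).

\end{thebibliography}
\end{document}
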